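\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Dh}{\widehat{\mathcal{D}}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Scal}{\mathscr{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\tp}{{\mathsf T}}
\DeclareMathOperator{\Sp}{Sp}
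\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{\large A metaplectic Kudla-Millson form via the Mathai-Quillen formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Branchereau identified the Kudla-Millson form of $\Or(p,q)$ with a pullback of the Mathai-Quillen Thom form. We show that this is the restriction of an identity on the period domain $\Sp_{2N}(\R)/(\Un(p)\times\Un(q))$, where $N=p+q$, and that both sides are then invariant under the whole metaplectic group. Up to a scalar, the resulting form is the only closed invariant Schwartz form of weight $\frac12$ and degree $q$, and it generates the cohomology in all degrees. On dual pairs it gives the Kudla-Millson forms of every genus with all their transgressions, the forms of Anderson, and a theta series whose Fourier coefficients are dual to the cycles attached to indefinite subspaces.
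\end{abstract}

\section{Introduction}

Let $Q$ be a quadratic form of signature $(p,q)$ on $\R^N$, where $N=p+q$, and let $\D$ be the symmetric space of its negative $q$-planes. This space carries a tautological Euclidean bundle $E$, and orthogonal projection attaches to each vector $v$ a section $s_v$ of $E$. By applying Howe's operators to a Gaussian, Kudla and Millson \cite{km86} obtained a closed invariant $q$-form $\varphi_{KM}$ on $\D$ with values in the Schwartz space $\Scal=\Scal(\R^N)$. Its theta series lifts homology classes to modular forms \cite{km90}. Branchereau \cite{bra} proved that
\begin{align}\label{old}
\varphi_{KM}(v)=2^{-\frac q2}e^{-\pi Q(v,v)}s_v^*U_{MQ},
\end{align}
where $U_{MQ}$ is the Thom form of Mathai and Quillen \cite{mq}.

\paragraph{Indefinite Gaussians.} The factor $e^{-\pi Q(v,v)}$ is the value at $Z=iQ$ of $e^{\pi iZ(v,v)}$, where $Z$ is a complex symmetric matrix. Let $\omega$ be the Weil representation of $\Mp=\Mp_{2N}(\R)$ on $\Scal$, and write $g_{ij}$ for the four blocks of a symplectic matrix $g$. If $Y=\im Z$ is positive definite, then
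\begin{align}\label{classical}
\omega(g)\,e^{\pi iZ(v,v)}=\det(g_{21}Z+g_{22})^{-\frac12}\,e^{\pi i(gZ)(v,v)}.
\end{align}
This law is the source of the modularity of Riemann's theta function. If $Y$ is indefinite, then $e^{\pi iZ(v,v)}$ is not even tempered. We will see that multiplication by a Mathai-Quillen form restores \eqref{classical} in every signature.

\paragraph{The result.} Consider the pairs $(Z,z)$, where $Y=\im Z$ has signature $(p,q)$ and $z\subset\C^N$ is a $q$-plane on which the hermitian form $Y(u,\bar u)$ is negative definite. They form a dense open subset $\Dc^\circ$ of the period domain
\begin{align}
\Dc=\Sp_{2N}(\R)/(\Un(p)\times\Un(q)),
\end{align}
the action being $g(Z,z)=(gZ,(g_{21}\bar Z+g_{22})z)$. The space $\D$ is the locus where $Z=iQ$ and $z$ is real. The action does not preserve real planes, so we extend $E$ to $\Dc^\circ$ as a \emph{complex} bundle with bilinear form $-Y$. It has a natural connection, and the formula of Mathai and Quillen still makes sense. Independently, we define Howe operators on $\Dc$. They produce an $\Mp$-invariant $(0,q)$-form $\Phi$ of weight $\frac12$ which restricts to $\varphi_{KM}$ on $\D$. Let $\equiv$ denote congruence modulo the ideal $\Ic$ generated by the entries of $dZ$.

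\begin{thm*}[Theorem \ref{main}]
On $\Dc^\circ$ we have $\Phi(v)\equiv2^{-\frac q2}e^{\pi iZ(v,v)}s_v^*U_{MQ}$. Consequently $\Phi$ is closed modulo $\Ic$, and for every $g$ in $\Mp$
\begin{align*}
\omega(g)\left(e^{\pi iZ(v,v)}s_v^*U_{MQ}\right)\equiv\det(g_{21}Z+g_{22})^{-\frac12}\,g^*\left(e^{\pi iZ(v,v)}s_v^*U_{MQ}\right).
\end{align*}
\end{thm*}

Restricting to $\D$ gives \eqref{old}, and taking $q=0$ gives \eqref{classical}. We prove the identity with an elliptic variable as well, so that the symmetry group becomes the Jacobi group. The second result is a converse: the Mathai-Quillen construction accounts for all cocycles of this kind.

\begin{thm*}[Theorem \ref{unique}]
Consider the complex of $\Mp$-invariant $\Scal$-valued forms of weight $\frac12$ on $\Dc$, modulo $\Ic$. It vanishes in degrees less than $q$, and its cocycles of degree $q$ are the multiples of $\Phi$. Its cohomology is the free module generated by $\Phi$ over $H^\bullet(\Gr_q(\C^N),\C)$.
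\end{thm*}

\paragraph{Dual pairs.} Because $\Phi$ is invariant under all of $\Mp$, it can be restricted to any dual pair $(G,G')$ for which the Lie algebra of a maximal compact subgroup of $G'$ contains a complex structure. Every irreducible pair of type I has this property in at least one order. We obtain the Kudla-Millson forms in every genus, together with a complete sequence of transgression forms. By contracting $\Phi$ along compact directions we obtain the holomorphic forms of Anderson \cite{and}, from which Shi \cite{shi} built his theta kernels (Corollary \ref{anderson}). The Thom property also gives a new geometric theta series.

\begin{thm*}[Theorem \ref{cycles}]
For the pair $(\Or(m_1,m_2),\Sp_{2n}(\R))$ and $n=n_1+n_2$, the theta series of $\Phi$ has weight $\frac{m_1+m_2}2$ on $\Sp_{2n}(\R)/(\Un(n_1)\times\Un(n_2))$. Its Fourier coefficients of signature $(n_1,n_2)$, after a fiber integration, are Poincar\'e dual to the cycles attached to the subgroups $\Or(n_1,n_2)\times\Or(m_1-n_1,m_2-n_2)$.
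\end{thm*}

\noindent The case $n_2=0$ is due to Kudla and Millson \cite{km90}. We do not treat the singular coefficients.

For hermitian $\D$, the identity \eqref{old} goes back to Garc\'ia \cite{gar}, who also defined Schwartz forms on period domains of even weight. It has since been pulled back to subgroups of $\Or(p,q)$, for instance in \cite{msy,ggi}. Mathai-Quillen forms for a varying positive definite metric are used in \cite{bcg}. Theta functions for indefinite $Y$ were constructed by Zharkov \cite{zha} as group cocycles on complex tori.

\section{The metaplectic Kudla-Millson form}

\subsection{The period domain $\Dc$}

The indices $\alpha,\beta$ run from $1$ to $p$, and $\mu,\nu$ run from $p+1$ to $N$. Let $x_1,\dots,x_N$ be the coordinates of $v\in\R^N$ in the standard basis $u_1,\dots,u_N$, and take $Q=\operatorname{diag}(1_p,-1_q)$. A symmetric matrix is always viewed as a \emph{bilinear} form on $\C^N$. All Lie algebras are complexified.

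Let $W$ be the complex span of the operators $x_j$ and $\partial/\partial x_j$ on $\Scal$, and let $\fh=W\oplus\C$. Write $f^\dagger$ for the formal adjoint of $f$. Commutators in $\fh$ are scalars, and $h(f,f')=[f,f'^\dagger]$ is a hermitian form. The Weil representation is normalized by
\begin{align}\label{weilrep}
\omega(g)\begin{pmatrix}\partial/\partial x\\2\pi ix\end{pmatrix}\omega(g)^{-1}=g^{-1}\begin{pmatrix}\partial/\partial x\\2\pi ix\end{pmatrix}.
\end{align}
It identifies $\mathfrak{sp}_{2N}$ with the span of the symmetrized products of two elements of $W$. The \emph{Jacobi group} is generated by $\Mp$, the translations, and the multiplications by unitary characters. It acts on $\fh$ by conjugation and preserves $h$.

Let $\Dh$ be the complex manifold of flags $F\subset L\subset\fh$, where $L$ is a commutative subspace of dimension $N$ on which $h$ has signature $(p,q)$, and $F$ is a negative definite subspace of dimension $q$. Let $\Dc$ be the submanifold where $L\subset W$. If $P$ is the orthogonal complement of $F$ in $L$, then we have orthogonal decompositions
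\begin{align}\label{split}
\fh=L\oplus\C\oplus L^\dagger,\qquad L=P\oplus F.
\end{align}
The space $P\oplus F^\dagger$ is commutative and positive definite. Hence it is conjugate to the space of annihilation operators, and its common kernel in $\Scal$ is a line $\Gc$ spanned by a Gaussian. We define an equivariant line bundle
\begin{align}
\Kc\coloneqq\wedge^qF^\dagger\otimes\Gc.
\end{align}
The orthogonal projections $\fh\to F^\dagger$ and $L^2(\R^N)\to\Gc$ give it an invariant connection $\nabla^\Kc$.

Let $\Ic$ be the differential ideal generated by the pullbacks of the $(1,0)$-forms under $(F,L)\mapsto L$, and write $\equiv$ for congruence modulo $\Ic$. A form with values in $\Kc^{-1}$ is \emph{closed modulo $\Ic$} if its covariant derivative lies in $\Ic$. For a form of type $(0,k)$ this implies that it is $\bar\partial$-closed, and also $d$-closed when $L$ is fixed.

\subsection{The Lie algebras $\fq$ and $\fm$}\label{lie}

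Put
\begin{align}
t_j\coloneqq\frac12\left(x_j-\frac1{2\pi}\frac{\partial}{\partial x_j}\right),\qquad\partial_j\coloneqq\frac{\partial}{\partial x_j}+2\pi x_j,
\end{align}
so that $[\partial_j,t_k]=\delta_{jk}$ and $\partial_j^\dagger=4\pi t_j$. Applying polynomials in the $t_j$ to $e^{-\pi|v|^2}$ identifies $\Pc=\C[t_1,\dots,t_N]$ with a subspace of $\Scal$, on which $\partial_j=\partial/\partial t_j$.

Our basepoint $o\in\Dc$ is given by $P=\langle\partial_\alpha\rangle$ and $F=\langle t_\mu\rangle$. The group $\Mp$ acts transitively on $\Dc$, and the stabilizer $M$ of $o$ is the preimage of $\Un(p)\times\Un(q)$. Its Lie algebra $\fm$ is spanned by the $t_\alpha\partial_\beta+\frac12\delta_{\alpha\beta}$ and the $t_\mu\partial_\nu+\frac12\delta_{\mu\nu}$. The stabilizer of $L$ in $\mathfrak{sp}_{2N}$ is $\fq=\fl\oplus\fn$, where
\begin{align}\label{levi}
\fl=\fm\oplus\langle t_\alpha t_\mu,\ \partial_\alpha\partial_\mu\rangle\simeq\mathfrak{gl}(L),\qquad
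\fn=\langle\partial_\alpha\partial_\beta,\ t_\mu\partial_\alpha,\ t_\mu t_\nu\rangle\simeq\Sym^2L.
\end{align}
The identity of $\mathfrak{gl}(L)$ corresponds to
\begin{align}
H=\sum_\mu\left(t_\mu\partial_\mu+\tfrac12\right)-\sum_\alpha\left(t_\alpha\partial_\alpha+\tfrac12\right)\in\fm.
\end{align}

The elements $t_\alpha\partial_\alpha+\frac12$ and $t_\mu\partial_\mu+\frac12$ act on the fiber $\Kc_o$ by $\frac12$ and $-\frac12$. So $\fm$ acts through the character $\chi=-\frac12\tr_L$ of $\fq$, and on $\Dc$ there is an equivariant isomorphism
\begin{align}\label{half}
\Kc^{-2}\simeq\wedge^NL.
\end{align}
For this reason forms with values in $\Kc^{-1}$ are said to have \emph{weight $\frac12$}. The center of $M$ fixes no nonzero cotangent vector at $o$, so a homogeneous line bundle on $\Dc$ has only one invariant connection.

The tangent vectors at $o$ annihilated by the $1$-forms of $\Ic$ form the space $\fq/\fm$. Hence evaluation at $o$ gives an isomorphism with a relative Lie algebra complex:
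\begin{align}\label{complex}
C^\bullet\coloneqq\left[\Omega^\bullet(\Dc,\Kc^{-1}\otimes\Scal)/\Ic\right]^{\Mp}\simeq\Hom_M\left(\wedge^\bullet(\fq/\fm),\Pc\otimes\chi^{-1}\right).
\end{align}
We may write $\Pc$ instead of $\Scal$ because $\fm$ contains the harmonic oscillator, whose eigenfunctions lie in $\Pc$.

\subsection{The form $\Phi$}

For a vector bundle $E$ we multiply forms with values in $\wedge E$ by the rule $(\eta\otimes e)(\eta'\otimes e')=(\eta\wedge\eta')\otimes(e\wedge e')$, with no additional sign. The subalgebra $\Ac(E)=\bigoplus_k\Omega^k\otimes\wedge^kE$ is commutative. If a generator of the top exterior power of $E$ is given, the \emph{Berezin integral} $\int^B$ extracts its coefficient.

Take for $E$ the trivial bundle with basis $\epsilon_{p+1},\dots,\epsilon_N$. Let $(f_\mu)$ and $\gamma$ be local frames of $F^\dagger$ and $\Gc$. Using \eqref{split}, write
\begin{align}
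\sum_\mu df_\mu\otimes\epsilon_\mu=D'+D^0+D''\in\Ac\otimes(L\oplus\C\oplus L^\dagger).
\end{align}
These three terms are our Howe operators. We define
\begin{align}\label{def}
\Phi(f_{p+1}\wedge\dots\wedge f_N\otimes\gamma)\coloneqq\int^B\exp\left(D^0+\tfrac12D'\right)\exp(D'')\,\gamma.
\end{align}

\begin{prop}\label{welldef}
Formula \eqref{def} defines a $(0,q)$-form $\Phi$ on $\Dh$ with values in $\Kc^{-1}\otimes\Scal$. It is invariant under the Jacobi group.
\end{prop}

\begin{proof}
The elements of $F^\dagger$ commute with $L^\dagger$ and kill $\gamma$. So the right side of \eqref{def} only depends on the $df_\mu$ modulo $F^\dagger$. A change of the frame $(f_\mu)$ acts linearly on these classes, and therefore multiplies the right side by its determinant. The formula is also linear in $\gamma$, so $\Phi$ is well defined. Every ingredient is equivariant, which gives the invariance. Finally, we may take the $f_\mu$ to be the adjoints of a holomorphic frame of $F$. The $df_\mu$ are then of type $(0,1)$.
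\end{proof}

Let us evaluate $\Phi$ on $\Dc$ at $o$, with $f_\mu=-\partial_\mu/4\pi$ and $\gamma=1\in\Pc$. For $X$ in $\mathfrak{sp}_{2N}$ we have, modulo $F^\dagger$,
\begin{align}
df_\mu(X)=\frac1{4\pi}[\partial_\mu,X]=\sum_\alpha\sigma_{\alpha\mu}(X)t_\alpha+\sum_\nu\sigma_{\nu\mu}(X)t_\nu+\sum_\alpha\rho_{\alpha\mu}(X)\partial_\alpha,
\end{align}
and this defines linear forms $\sigma_{j\mu}$ and $\rho_{\alpha\mu}$. With $\sigma_j=\sum_\mu\sigma_{j\mu}\otimes\epsilon_\mu$ and $\rho_\alpha=\sum_\mu\rho_{\alpha\mu}\otimes\epsilon_\mu$ we get
\begin{align}\label{base}
\Phi_o=\int^B\exp\Big(\frac12\sum_\nu\sigma_\nu t_\nu+\frac12\sum_\alpha\rho_\alpha\partial_\alpha\Big)\exp\Big(\sum_\alpha\sigma_\alpha t_\alpha\Big)\cdot1.
\end{align}
In particular $\Phi_o(t_{p+1}^2,\dots,t_N^2)=(4\pi)^{-q}t_{p+1}\cdots t_N$, so $\Phi$ is nonzero in $C^q$.

The orbit of $o$ under $\SO(p,q)^+$ is $\D$. The element of $\mathfrak{so}(p,q)$ that exchanges $u_\alpha$ with $u_\mu$ and kills the other basis vectors acts by $4\pi t_\alpha t_\mu-\frac1{4\pi}\partial_\alpha\partial_\mu$. On $T_o\D$ the $\sigma_{\alpha\mu}$ are the basis dual to these elements, and $\sigma_{\nu\mu}$ and $\rho_{\alpha\mu}$ vanish. Thus \eqref{base} restricts to
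\begin{align}\label{km}
\frac1{2^q}\prod_\mu\sum_\alpha\sigma_{\alpha\mu}\otimes\left(x_\alpha-\frac1{2\pi}\frac{\partial}{\partial x_\alpha}\right)e^{-\pi|v|^2},
\end{align}
which is the definition of $\varphi_{KM}$.

\section{The Mathai-Quillen formalism}

\subsection{Complex orthogonal bundles}\label{mqsec}

Let $E$ be a complex vector bundle of rank $q$ with a nondegenerate symmetric bilinear form $\langle\ ,\ \rangle$ and a compatible connection $\nabla$. The exterior product of a local orthonormal frame $(e_\mu)$ is unique up to sign. A choice of sign is an \emph{orientation}, and it defines $\int^B$. We view the curvature as
\begin{align}
R=\frac12\sum_{\mu,\nu}\langle\nabla^2e_\mu,e_\nu\rangle\otimes e_\mu\wedge e_\nu\in\Ac(E),
\end{align}
and for a section $s$ we set
\begin{align}\label{mqdef}
s^*U_{MQ}\coloneqq2^{\frac q2}\int^B\exp\left(-2\pi\langle s,s\rangle+\nabla s-\frac R{4\pi}\right).
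\end{align}
For a real Euclidean bundle this is the form used in \cite{bra}. To compare the two formulas, multiply $\Omega^k\otimes\wedge^kE$ by $(-1)^{k(k+1)/2}(2\sqrt\pi)^{-k}$; this turns the signed product used there into ours. The usual proof of closedness \cite[Section 1.6]{bgv} does not use positivity, as we now check.

\begin{lem}\label{closed}
The form $s^*U_{MQ}$ is closed.
\end{lem}

\begin{proof}
Let $\Omega$ be the exponent in \eqref{mqdef} and let $\delta=\nabla+4\pi\iota_s$, where $\iota_s$ is contraction with $s$ in $\wedge E$. For $x,y$ in $\Ac(E)$ we have $\delta(xy)=(\delta x)y+(\delta y)x$, hence $\delta e^\Omega=(\delta\Omega)e^\Omega$. The relations
\[
d\langle s,s\rangle=2\iota_s\nabla s,\qquad\nabla^2s=\iota_sR,\qquad\nabla R=0
\]
give $\delta\Omega=0$. Since $\int^B\iota_s=0$ and the orientation is parallel, $d\int^Be^\Omega=\int^B\delta e^\Omega=0$.
\end{proof}

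We will also use the transgression formula; see \cite[Section 7]{mq} and \cite[Proposition 4.5]{msy}. If $E$ is real Euclidean and $s$ is transverse to the zero section, then
\begin{align}\label{green}
\psi_s=\int_1^\infty e^{-2\pi r^2|s|^2}\int^Bs\,\exp\left(r\nabla s-\frac R{4\pi}\right)dr
\end{align}
is locally integrable and smooth where $s\neq0$. As currents,
\begin{align}\label{current}
s^*U_{MQ}-\delta_{\{s=0\}}=c_q\,d\psi_s,
\end{align}
where the constant $c_q$ only depends on $q$ and the zero locus is co-oriented by $s$.

\subsection{The tautological bundle}

Let $\Dh^\circ$ be the dense open subset of $\Dh$ where $L$ contains no nonzero multiplication operator. At such a point there are a unique symmetric matrix $Z$ and a unique $\zeta\in\C^N$ such that $L=a(\C^N)$ and $L^\dagger=b(\C^N)$, where
\begin{align}
a(u)=u^\tp\Big(-\frac1{4\pi}\frac{\partial}{\partial x}+\frac i2(Zv+\zeta)\Big),\qquad
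b(u)=u^\tp\Big(\frac1{4\pi}\frac{\partial}{\partial x}-\frac i2(\bar Zv+\bar\zeta)\Big).
\end{align}
The ideal $\Ic$ is generated by the entries of $dZ$ and $d\zeta$, and $\Dc^\circ=\Dc\cap\Dh^\circ$ is the locus $\zeta=0$. Put
\[
Y=\im Z,\qquad\xi=Y^{-1}\im\zeta,\qquad w=v+\xi.
\]
Then $a(u)^\dagger=b(\bar u)$ and
\begin{align}\label{ab}
a(u)+b(u)=-Y(u,w),\qquad[a(u),b(u')]=\frac1{4\pi}Y(u,u').
\end{align}
It follows that $Y$ has signature $(p,q)$, and that $F^\dagger=b(z)$ for a $q$-plane $z$ on which $Y(u,\bar u)$ is negative definite. Moreover $P=a(z^\perp)$, where $z^\perp$ is the orthogonal of $z$ for the bilinear form $Y$. Since $Y(u,\bar u)$ is positive definite on $z^\perp$, we have
\begin{align}
\C^N=z\oplus z^\perp.
\end{align}
Let $\pr$ be the projection onto $z$.

From now on $E$ is the bundle with fiber $z$ and form $\langle\ ,\ \rangle=-Y$, which we have just shown to be nondegenerate. The matrix of $1$-forms $S=\frac12Y^{-1}dY$ is self-adjoint for $Y$, and the connection $d+S$ on the trivial bundle $\C^N$ preserves $Y$. We define
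\begin{align}
\nabla\coloneqq\pr\circ\,(d+S),\qquad s_w\coloneqq\pr(w).
\end{align}
Over $\D$ these are the complexifications of the connection and the section in \eqref{old}.

\section{Computation of the Mathai-Quillen form}

\subsection{The section and the curvature}

Fix a local orthonormal frame $(e_\mu)$ of $E$, and define $1$-forms
\begin{align}
A_\mu=(d+S)e_\mu-\nabla e_\mu,\qquad B_\mu=Se_\mu,\qquad C_\mu=A_\mu+B_\mu,\qquad\eta_\mu=-Y(e_\mu,d\xi).
\end{align}
The first three take values in $\C^N$, and $A_\mu$ takes values in $z^\perp$. Let $A=\sum_\mu A_\mu\otimes e_\mu$, an element of $\C^N\otimes\Ac(E)$, and define $B$, $C$ and $\eta$ in the same way. We extend $Y$, $a$ and $b$ linearly over the commutative algebra $\Ac(E)$.

\begin{lem}\label{curv}
We have $\nabla s_w=\eta-Y(C,w)$ and $2R=Y(A,A)-Y(B,B)$.
\end{lem}

\begin{proof}
Since $\langle s_w,e_\mu\rangle=-Y(e_\mu,w)$ and $dY=2YS$, we have
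\[
\langle\nabla s_w,e_\mu\rangle=\eta_\mu-Y(de_\mu+2Se_\mu-\nabla e_\mu,w)=\eta_\mu-Y(C_\mu,w).
\]
Next, $dS=-2S\wedge S$, so the curvature of $d+S$ is $-S\wedge S$. Differentiating the equality $\langle\nabla e_\mu,e_\nu\rangle=-Y((d+S)e_\mu,e_\nu)$ gives the Gauss equation
\[
\langle\nabla^2e_\mu,e_\nu\rangle=Y(A_\mu,A_\nu)+Y((S\wedge S)e_\mu,e_\nu).
\]
The last term is $-Y(B_\mu,B_\nu)$, because $S$ is self-adjoint and of degree one.
\end{proof}

\subsection{The frame $\kappa$}

Consider the function
\begin{align}\label{gauss}
\gamma=\exp\left(\pi iZ(v,v)+2\pi i\zeta^\tp v-2\pi\langle s_w,s_w\rangle\right).
\end{align}
By differentiation and \eqref{ab} it satisfies
\begin{align}\label{agamma}
a(u)\gamma=-Y(u,\pr w)\gamma,\qquad b(u)\gamma=-Y(u,w-\pr w)\gamma.
\end{align}
Thus it is killed by $P=a(z^\perp)$ and $F^\dagger=b(z)$. These equations prescribe all logarithmic derivatives, so $\gamma$ spans $\Gc$. With $f_\mu=b(e_\mu)$ we get a frame
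\begin{align}
\kappa=f_{p+1}\wedge\dots\wedge f_N\otimes\gamma
\end{align}
of $\Kc$ that only depends on the local orientation of $E$. We write $\Phi(v)$ for the value of $\Phi(\kappa)$ at $v$. At $o$ we have $Z=iQ$, and the choice $e_\mu=-u_\mu$ gives the frame used in \eqref{base}.

\begin{lem}\label{df}
We have $df_\mu\equiv2a(B_\mu)+\eta_\mu+b(C_\mu)+b(\nabla e_\mu)$.
\end{lem}

\begin{proof}
We have $d\bar Z\equiv-2i\,dY$ and $d\bar\zeta\equiv-2i\,d(Y\xi)$. Hence, using \eqref{ab},
\[
df_\mu\equiv b(de_\mu)-2Y(Se_\mu,w)-Y(e_\mu,d\xi)=b(de_\mu+2B_\mu)+2a(B_\mu)+\eta_\mu.
\]
It remains to note that $de_\mu+2B_\mu=C_\mu+\nabla e_\mu$.
\end{proof}

\begin{lem}\label{flat}
We have $\nabla^\Kc\kappa\equiv0$. On $\Dc^\circ$, the isomorphism \eqref{half} sends $\kappa^{-2}$ to a constant multiple of $a(u_1)\wedge\dots\wedge a(u_N)$.
\end{lem}

\begin{proof}
Let $\vartheta_\mu$ be the coefficient of $f_\mu$ in the orthogonal projection of $b(C_\mu)$ onto $F^\dagger$. Since $\langle\nabla e_\mu,e_\mu\rangle=0$, Lemma \ref{df} shows that the connection form of $f_{p+1}\wedge\dots\wedge f_N$ is congruent to $\sum\vartheta_\mu$.

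The connection form of $\gamma$ is $(d\gamma,\gamma)/(\gamma,\gamma)$, for the $L^2$ product. By Lemma \ref{curv}, \eqref{ab} and \eqref{agamma},
\[
d\gamma\equiv-4\pi\langle\nabla s_w,s_w\rangle\gamma=-4\pi\sum_\mu\big(\eta_\mu+a(C_\mu)+b(C_\mu)\big)a(e_\mu)\gamma.
\]
The operators in $P\oplus F^\dagger$ kill $\gamma$, so those in $P^\dagger\oplus F$ have image orthogonal to $\gamma$. As $L=P\oplus F$ is commutative, any nonempty product of elements of $L$ sends $\gamma$ into $\gamma^\perp$. Hence $\eta_\mu$ and $a(C_\mu)$ do not contribute, and we may replace $b(C_\mu)$ by its projection onto $F^\dagger$. Finally
\[
f_\nu\,a(e_\mu)\gamma=[f_\nu,a(e_\mu)]\gamma=\frac{\delta_{\mu\nu}}{4\pi}\gamma.
\]
So the connection form of $\gamma$ is congruent to $-\sum\vartheta_\mu$, which proves the first claim.

The projection $W\to L$ defines the invariant connection of $\wedge^NL$, and $da(u_j)\equiv0$. By uniqueness of invariant connections, \eqref{half} is parallel. So the ratio of the two frames in the statement is a function whose differential lies in $\Ic$. This function is invariant under the translations of $Z$ by real symmetric matrices, since these come from elements of $\Mp$ that preserve both frames. Its differential is therefore zero, and $\Dc^\circ$ is connected.
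\end{proof}

\subsection{The identity}

\begin{thm}\label{main}
\begin{enumerate}
\item On $\Dh^\circ$ we have
\begin{align}\label{identity}
\Phi(v)\equiv2^{-\frac q2}e^{\pi iZ(v,v)+2\pi i\zeta^\tp v}\,s_{v+\xi}^*U_{MQ}.
\end{align}
In particular $\Phi(v)$ is equal to the $(0,q)$-component of the right side.
\item The form $\Phi$ is closed modulo $\Ic$ on $\Dh$.
\item Let $\Psi(v)=e^{\pi iZ(v,v)}s_v^*U_{MQ}$ and $g\in\Mp$. On $\Dc^\circ\cap g^{-1}\Dc^\circ$ we have
\[
\omega(g)\Psi\equiv\det(g_{21}Z+g_{22})^{-\frac12}g^*\Psi,
\]
where the square root is determined by $g$ and the local orientations of $E$.
\end{enumerate}
\end{thm}

\begin{proof}
Identify $\epsilon_\mu$ with $e_\mu$. By Lemma \ref{df} we have $D'\equiv2a(B)$ and $D^0\equiv\eta$. We also have $D''\equiv b(C)$ up to terms in $F^\dagger$, which do not matter. Therefore
\[
\Phi(\kappa)\equiv\int^Be^\eta\,e^{a(B)}e^{b(C)}\gamma.
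\]
All commutators are central, so $e^xe^y=e^{x+y+[x,y]/2}$ for the elements below. Moreover $a(A)$ kills $\gamma$ and commutes with $a(B)$, so $e^{a(B)}\gamma=e^{a(C)}\gamma$. Using \eqref{ab} we find
\begin{align*}
e^{a(B)}e^{b(C)}\gamma&=e^{Y(B,C)/4\pi}\,e^{b(C)}e^{a(C)}\gamma\\
&=\exp\left(\frac{Y(B,C)}{4\pi}-\frac{Y(C,C)}{8\pi}-Y(C,w)\right)\gamma.
\end{align*}
By Lemma \ref{curv} we have $Y(C,C)-2Y(B,C)=Y(A-B,A+B)=2R$, and $\eta-Y(C,w)=\nabla s_w$. Hence
\[
\Phi(\kappa)\equiv\gamma\int^B\exp\left(\nabla s_w-\frac R{4\pi}\right).
\]
In view of \eqref{mqdef} and \eqref{gauss}, this is \eqref{identity}. The statement on the $(0,q)$-component follows from Proposition \ref{welldef}, since forms in $\Ic$ have no such component.

The differential of the right side of \eqref{identity} lies in $\Ic$ by Lemma \ref{closed}. Together with Lemma \ref{flat} this proves the second statement on $\Dh^\circ$, hence on $\Dh$ by density.

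By \eqref{weilrep}, conjugation by $\omega(g)$ sends the operator $a(u)$ at $Z$ to the operator $a((g_{21}Z+g_{22})u)$ at $gZ$. By Lemma \ref{flat}, the element $g$ therefore sends $\kappa$ to $\det(g_{21}Z+g_{22})^{-1/2}\kappa$. The third statement now follows from the first and from the invariance of $\Phi$.
\end{proof}

\section{Uniqueness}

We now compute the cohomology of the complex \eqref{complex}. Koszul complexes were used for a related computation in \cite{bmr}.

Through the projection $\fq\to\fl$, the complex $C^\bullet$ is a module over
\begin{align}
H^\bullet(\fl,M;\C)=\left(\wedge^\bullet(\fl/\fm)^*\right)^M\simeq H^\bullet(\Gr_q(\C^N),\C).
\end{align}
This algebra is generated by the Chern forms of the tautological bundle. These are the Chern forms of $F$ modulo $\Ic$: on $\fq$ the curvature of $F$ is given by $-[X,X']_\fm$, which vanishes when $X$ is in $\fn$.

\begin{thm}\label{unique}
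We have $C^k=0$ for $k<q$, and the cocycles in $C^q$ are the multiples of $\Phi$. Multiplication by $\Phi$ is an isomorphism
\[
H^\bullet(\Gr_q(\C^N),\C)\longrightarrow H^{\bullet+q}(C).
\]
\end{thm}

\begin{proof}
As a representation of $\Un(q)$, we have
\[
\Pc\otimes\chi^{-1}=\C[t_1,\dots,t_p]\otimes\Sym(F)\otimes\det F,
\]
with trivial action on the first factor. So the highest weight of every constituent has $q$ positive entries. By \eqref{levi}, the space $\fq/\fm$ is a sum of copies of $\C$, $F$, $F^*$ and $\Sym^2F$. By Pieri's rule, tensoring with one of these increases the number of positive entries of a highest weight by at most one. Hence $C^k=0$ for $k<q$.

Now consider the Hochschild-Serre spectral sequence \cite[I.6.5]{bw}
\begin{align}\label{hs}
H^i\left(\fl,M;H^j(\fn,\Pc)\otimes\chi^{-1}\right)\Longrightarrow H^{i+j}(C).
\end{align}
Grade $\Pc$ by $\deg t_\mu=1$ and $\deg t_\alpha=-1$. It becomes a graded module over the polynomial ring $\Rc=\Sym(L)=\C[\partial_\alpha,t_\mu]$, where $L$ has degree $1$, and $\fn$ is the part of degree $2$ of $\Rc$. The element $H$ lies in $\fm$ and is central in $\fl$. It acts by $k+q$ on the part of degree $k$ of $H^j(\fn,\Pc)\otimes\chi^{-1}$. So only the part of degree $-q$ contributes to \eqref{hs}.

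On polynomials in one variable, differentiation is surjective with kernel $\C$, and multiplication by the variable is injective with cokernel $\C$. The Koszul resolution of $\C$ then shows that $\Ext^i_\Rc(\C,\Pc)$ vanishes for $i\neq q$, and is a line of degree $-q$ for $i=q$. If $\C$ is placed in degree $k$, this line has degree $-q-k$.

Let $K_\bullet=\Rc\otimes\wedge^\bullet\fn$ be the Koszul complex of the ideal $\fn\Rc$. The complex $\Hom_\Rc(K_\bullet,\Pc)$ computes $H^\bullet(\fn,\Pc)$, which gives a graded spectral sequence
\[
\Ext^i_\Rc(H_j(K_\bullet),\Pc)\Longrightarrow H^{i+j}(\fn,\Pc).
\]
The modules $H_j(K_\bullet)$ are finitely generated and killed by $\fn\Rc$, so they are finite dimensional. Their composition factors are copies of $\C$ in positive degrees, except for one copy in degree $0$ in $H_0(K_\bullet)$. Only this last copy contributes in degree $-q$. Hence the part of degree $-q$ of $H^j(\fn,\Pc)$ is a line for $j=q$, and is zero otherwise.

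After twisting by $\chi^{-1}$, this line is a character of $\mathfrak{gl}(L)$ that vanishes on the identity, so it is trivial. Thus \eqref{hs} has a single row. It shows that $H^\bullet(C)$ is free of rank one over $H^\bullet(\fl,M;\C)$, with a generator in degree $q$. Since $C^{q-1}=0$, the cocycles in $C^q$ form a line. By Theorem \ref{main} and \eqref{base}, the form $\Phi$ is a nonzero element of this line.
\end{proof}

\section{Dual pairs}

\subsection{Restriction}\label{restriction}

Let $(G,G')$ be a reductive dual pair in $\Sp_{2N}(\R)$, stable under the Cartan involution, with maximal compact subgroups $K$ and $K'$ in $\Un(N)$. Write $\fg=\fk\oplus\fp$. Assume that the real Lie algebra of $K'$ contains an element of square $-1$. This holds when $G'$ is $\Sp_{2n}(\R)$, $\Sp_{2n}(\C)$, $\Un(r,r')$, $\Or^*(2n)$, $\Sp(r,r')$ or $\Or(2r,2r')$.

After conjugating by $\Un(N)$, this element is $iH$ for some $(p,q)$. Let $M'$ be its centralizer in $K'$. We obtain an orbit map
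\begin{align}\label{orbit}
G/K\times G'/M'\longrightarrow\Dc,\qquad(g,g')\longmapsto gg'o.
\end{align}
The pullback of $\Phi$ is invariant under both groups, and Theorem \ref{main} expresses it as a Mathai-Quillen form. Since $G$ commutes with $H$, the space $L$ only depends on $g'$. So along $G/K$ the form is $d$-closed and \eqref{identity} is an equality.

\subsection{Contraction along the compact directions}

Let $\fu=\fk'\cap\fn$, with basis $\Xi_1,\dots,\Xi_k$, and assume $k\le q$. The integer $k$ is the complex dimension of $K'/M'$. We define
\begin{align}
\varphi\coloneqq\Phi_o(\Xi_1,\dots,\Xi_k,-)\in\Hom_K\left(\wedge^{q-k}\fp,\Pc\otimes\chi^{-1}\right).
\end{align}
The elements of $\fu$ are combinations of the $t_\mu\partial_\alpha$. Those of $\fp$ are combinations of the $t_\alpha t_\mu$ and $\partial_\alpha\partial_\mu$. Hence \eqref{base} gives
\begin{align}\label{det}
\varphi(X_1,\dots,X_{q-k})=2^{-k}\det\begin{pmatrix}\sum_\alpha\rho_{\alpha\mu}(\Xi_i)\partial_\alpha\\[2pt]\sum_\alpha\sigma_{\alpha\mu}(X_j)t_\alpha\end{pmatrix}\cdot1.
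\end{align}
Here the rows are indexed by $i$ and $j$, the columns by $\mu$, and the derivatives are written on the left.

For $t\in\C^p$ consider the sequence
\begin{align}\label{seq}
0\longrightarrow\C^k\xrightarrow{\ \lambda_t\ }\C^q\xrightarrow{\ \ell_t\ }\fp^*,
\end{align}
where $(\lambda_t)_{\mu i}=\sum_\alpha\overline{\rho_{\alpha\mu}(\Xi_i)}\,t_\alpha$ and $\ell_t(w)(X)=\sum_{\alpha,\mu}\sigma_{\alpha\mu}(X)t_\alpha w_\mu$. The operator $\Xi_i^\dagger=4\pi\sum_\mu(\lambda_t)_{\mu i}\partial_\mu$ lies in $\fk'$ and so commutes with $X\in\fp$. The relation $[\Xi_i^\dagger,X]\cdot1=0$ says that $\ell_t\lambda_t=0$.

\begin{prop}\label{contract}
The form $\varphi$ is closed on $G/K$. It is nonzero if \eqref{seq} is exact for some $t$ and $\lambda_t$ is injective outside a subvariety of codimension at least two.
\end{prop}

\begin{proof}
Evaluate the cocycle equation of $\Phi_o$ on $\Xi_1,\dots,\Xi_k$ and $q-k+1$ elements of $\fp$. Since $\fu$ is abelian and commutes with $\fg$, we find that the values of $d\varphi$ lie in $\fu\Pc$. By \eqref{det}, the values of $\varphi$ only involve the $t_\alpha$, so they are killed by $\fu^\dagger$. As $\fu^\dagger$ commutes with $\fg$, it also kills the values of $d\varphi$. These are therefore orthogonal to $\fu\Pc$, and so they vanish.

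For the second claim, choose $X_1,\dots,X_{q-k}$ such that the lower block $\ell'_t$ of \eqref{det} has rank $q-k$ at a point where \eqref{seq} is exact. Where $\lambda_t$ is injective, complete it locally to an invertible matrix $(\lambda_t,\lambda')$, and put $\Delta(t)=\det(\ell'_t\lambda')/\det(\lambda_t,\lambda')$. Since $\ell'_t\lambda_t=0$, every $k\times q$ matrix $\Sigma$ satisfies
\[
\det\begin{pmatrix}\Sigma\\\ell'_t\end{pmatrix}=\Delta(t)\det(\Sigma\lambda_t).
\]
So $\Delta$ does not depend on $\lambda'$. It is regular outside codimension two, hence it is a polynomial, and it is nonzero.

Up to a positive constant, the inner product of $\Pc$ is integration against $e^{-4\pi|t|^2}$. Because $\partial_\alpha^\dagger=4\pi t_\alpha$, a derivative $\partial_\alpha$ on the left may be replaced by $4\pi\bar t_\alpha$ under the integral. This replaces the upper block of \eqref{det} by $4\pi\lambda_t^*$. So the inner product of $\varphi(X_1,\dots,X_{q-k})$ with $\Delta$ is a positive multiple of
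\[
\int_{\C^p}\det(\lambda_t^*\lambda_t)\,|\Delta(t)|^2e^{-4\pi|t|^2}\,dt>0.\qedhere
\]
\end{proof}

Suppose that $G'$ is compact. Then $\fp=\fp^+\oplus\fp^-$, where $\fp^+$ acts on $\Pc$ by the $G'$-invariant quadratic polynomials and $\fp^-$ by their adjoints \cite{howe}. In the three cases considered by Anderson, the sequence \eqref{seq} is as follows.
\[
\begin{array}{c|c|c|c}
(G,G')&\lambda_t(c)&\ell_t(w)&\text{range}\\\hline
(\Un(m_1,m_2),\Un(n_1+n_2))&(t'c,-t''c^\tp)&w't''^\tp+t'w''^\tp&n_1\le m_1,\ n_2\le m_2\\
(\Sp_{2m}(\R),\Or(2n))&tc,\quad c^\tp=-c&wt^\tp+tw^\tp&n\le m\\
(\Or^*(2m),\Sp(n))&tc,\quad c^\tp=c&wt^\tp-tw^\tp&n<m
\end{array}
\]
In the first row $M'=\Un(n_1)\times\Un(n_2)$ and $t=(t',t'')$, where $t'$, $t''$ and $c$ have sizes $m_1\times n_1$, $m_2\times n_2$ and $n_1\times n_2$. In the other rows $M'=\Un(n)$, and $t$ and $c$ have sizes $m\times n$ and $n\times n$.

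Let $\Pi$ be the space of polynomials in $t$ that transform by a character under $M'$ and have degree $q-2k$; in the first row we require bidegree $(m_2n_1-k,\,m_1n_2-k)$. It is spanned by products of maximal minors, and is an irreducible $K$-module by the Cauchy formula. Anderson's holomorphic form is given by a nonzero $K$-map from $\wedge^{q-k}\fp^+$ to $\Pi\otimes\chi^{-1}$; see \cite{and} and \cite[Section 5]{shi}.

\begin{cor}\label{anderson}
In the ranges of the table, Anderson's form is a nonzero multiple of the contraction $\varphi$ of the Mathai-Quillen form \eqref{identity}.
\end{cor}

\begin{proof}
If $t$ (or both $t'$ and $t''$) is injective, then solving $\ell_t(w)=0$ with a left inverse shows that \eqref{seq} is exact. In the three rows, $\lambda_t$ is injective when one of $t',t''$ is injective, when $t$ has rank at least $n-1$, and when $t$ has rank $n$, respectively. Each condition holds outside codimension two. So $\varphi\neq0$ by Proposition \ref{contract}.

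By \eqref{det}, the form $\varphi$ vanishes when an argument lies in $\fp^-$, and its values have degree $q-2k$. In the first row, the $m_2n_1$ columns indexed by $w''$ involve only $t'$ and $\partial/\partial t''$. The $m_1n_2$ other columns involve only $t''$ and $\partial/\partial t'$. Every term contains $k$ derivatives, which gives the required bidegree. The group $M'$ fixes $\fp$ and acts on $\wedge^k\fu$ by a character, so the values of $\varphi$ lie in $\Pi$. Since $\wedge^{q-k}\fp^+$ is multiplicity free \cite{kos}, Schur's lemma concludes the proof.
\end{proof}

\subsection{Cycles attached to indefinite subspaces}\label{indef}

In this subsection $(V,Q)$ is a rational quadratic space of signature $(m_1,m_2)$, and $\D_V$ is its symmetric space. Let $n=n_1+n_2$ and $\R^N=V(\R)^n=\Hom(\R^n,V(\R))$. We apply \eqref{orbit} to $(\Or(V),\Sp_{2n}(\R))$ with $M'=\Un(n_1)\times\Un(n_2)$. The second factor is the period domain of signature $(n_1,n_2)$. If $z_1$ is in $\D_V$ and $L'=P'\oplus F'$ is a point of this domain, their image is
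\[
L=V\otimes L',\qquad F=(z_1\otimes P')\oplus(z_1^\perp\otimes F').
\]
Thus $q=m_2n_1+m_1n_2$, and by \eqref{half} the pullback of $\Phi$ has weight $\frac{m_1+m_2}2$.

Let $\Lambda$ be a coset of a lattice in $V^n$, and $\Gamma\subset\SO(V(\R))^+$ a torsion free arithmetic group preserving it. The theta series
\begin{align}
\Theta\coloneqq\sum_{v\in\Lambda}\Phi(v)
\end{align}
is closed modulo $\Ic$. It is invariant under $\Gamma$ and, by \cite{weil}, under a congruence subgroup of $\Mp_{2n}(\R)$.

Let $(\tau,z_2)$ be the coordinates on the second factor, so that $Z=Q\otimes\tau$. We restrict to real planes $z_2$, and write
\[
\im\tau=g_1g_1^\tp-g_2g_2^\tp,\qquad z_2=\ker g_1^\tp,\qquad g=(g_1,g_2)\in\mathbb{Y}\coloneqq\GL_n(\R)/(\SO(n_1)\times\SO(n_2)).
\]
Then $E$ is real. The map $v\mapsto vg$ identifies it with the oriented Euclidean bundle $z_1^{n_1}\oplus(z_1^\perp)^{n_2}$, and
\begin{align}\label{sv}
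s_v=\left(\pr_{z_1}vg_1,\ \pr_{z_1^\perp}vg_2\right),\qquad2|s_v|^2=Q^+_{z_1}(vg)-\tr\big(Q(v,v)\im\tau\big).
\end{align}
Here $Q(v,v)$ is the Gram matrix, and $Q^+_{z_1}(vg)$ is the sum of the Siegel majorants of the columns of $vg$. Theorem \ref{main} gives the Fourier expansion
\begin{align}
\Theta\equiv2^{-\frac q2}\sum_T\theta_T\,e^{\pi i\tr(T\tau)},\qquad\theta_T=\sum_{\substack{v\in\Lambda\\Q(v,v)=T}}s_v^*U_{MQ}\in\Omega^q(\D_V\times\mathbb{Y}).
\end{align}

Let $T$ have signature $(n_1,n_2)$, and let $\D_T$ be the space of negative $n_2$-planes $z'$ in $(\R^n,T)$. Let $\mathbb{T}\to\D_T$ be the vector bundle with fiber $\Hom(z'^\perp,z')$. We map it to $\mathbb{Y}$ by
\begin{align}\label{thimble}
(z',c)\longmapsto g=(k_1+ck_1,\ k_2),
\end{align}
where $k_1$ and $k_2$ are oriented orthonormal bases of $z'^\perp$ and $z'$. For $Q(v,v)=T$ put
\begin{align}
\D_v=\left\{(z_1,z')\in\D_V\times\D_T\ \middle|\ v(z')\subset z_1,\ v(z'^\perp)\subset z_1^\perp\right\}.
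\end{align}
This submanifold has codimension $q-n_1n_2$. It projects isomorphically onto the symmetric space of $\Or(U)\times\Or(U^\perp)$ in $\D_V$, where $U=v(\R^n)$. Let $\Gamma_T\subset\SO(T)^+$ be a torsion free arithmetic group preserving $\Lambda$. The sum of the $\D_v$ over $v\in\Lambda$ with $Q(v,v)=T$, oriented by the $s_v$ as in the proof below, descends to a locally finite cycle $C_T$ in $\Gamma\backslash\D_V\times\Gamma_T\backslash\D_T$.

\begin{thm}\label{cycles}
If $T$ has signature $(n_1,n_2)$, then the integral of $\theta_T$ along the fibers of $\D_V\times\mathbb{T}\to\D_V\times\D_T$ converges and is a Poincar\'e dual form to $C_T$. If $T$ is nonsingular of any other signature, then $\theta_T$ is exact on $\Gamma\backslash\D_V\times\mathbb{Y}$.
\end{thm}

\begin{proof}
If $s_v$ vanishes at $(z_1,g)$, then $g^\tp Tg$ is block diagonal, with a positive semidefinite block of size $n_1$ and a negative semidefinite block of size $n_2$. So in the second case no $s_v$ has a zero. By \eqref{sv} the sum $\sum_v\psi_{s_v}$ then converges locally uniformly with its derivatives, and \eqref{current} shows that $\theta_T$ is exact.

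Suppose that $T$ has signature $(n_1,n_2)$. On $\D_V\times\mathbb{T}$ the block diagonal form forces $c=0$, so the zero locus of $s_v$ is $\D_v$. At a zero, the derivative of $s_v$ along $\phi\in\Hom(z_1,z_1^\perp)$ and $\dot c$ is
\[
\left(\phi^*vk_1+v\dot ck_1,\ -\phi vk_2\right),
\]
where $\phi^*$ is the adjoint for $Q$. The restriction of $\phi$ to $v(z')$ makes the second component arbitrary. The $\phi$ vanishing on $v(z')$ give all first components orthogonal to $v(z')$, and $\dot c$ gives those in $v(z')$. Hence $s_v$ is transverse to the zero section. It orients $\D_v$, and \eqref{current} applies.

Now let $(z_1,z')$ stay in a compact set. By \eqref{thimble} we have $\tr(T\im\tau)=n-|c|^2$, and both $g$ and $g^{-1}$ are affine in $c$. So \eqref{sv} gives, for some $\varepsilon>0$,
\[
2|s_v|^2\ge\frac{\varepsilon|v|^2}{(1+|c|)^2}+|c|^2-n.
\]
Thus $|s_v|\le1$ only occurs for bounded $c$ and finitely many $v$. By Lemma \ref{curv}, the forms $\nabla s_v$ and $R$ are polynomial in $(v,c)$. Where $|s_v|\ge1$, the forms $s_v^*U_{MQ}$ and $\psi_{s_v}$ and their derivatives are therefore bounded by a polynomial in $|v|$ and $|c|$ times $e^{-2\pi|s_v|^2}$. The sum of these bounds over $v$ is at most a polynomial in $|c|$ times $e^{-\pi|c|^2}$.

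We may therefore sum \eqref{current} over $v$ and integrate along the fibers. We find that the fiber integral of $\theta_T$ differs from $\sum_v\delta_{\D_v}$ by a multiple of the differential of the fiber integral of $\sum_v\psi_{s_v}$. The latter is locally integrable and invariant under $\Gamma\times\Gamma_T$, so the equation descends to the quotient.
\end{proof}

When $\Gamma_T\backslash\D_T$ is compact we can also integrate over it. This gives Poincar\'e duals, on $\Gamma\backslash\D_V$ itself, of totally geodesic cycles of codimension $q-2n_1n_2$. The fibers of $C_T$ over $\Gamma_T\backslash\D_T$ are the orthogonal analogues of the generalized special cycles of \cite{shi}.

\section{Examples}

\begin{enumerate}
\item Take $(p,q)=(0,1)$ and write $Y=-y$ with $y>0$. In the frame $y^{-1/2}$ the section is $\sqrt y\,v$, and $d\bar Z\equiv2i\,dy$. Hence
\begin{align}
\Phi(v)=v\,e^{\pi i\bar Zv^2}\frac{d\bar Z}{4i\sqrt y}.
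\end{align}
Here the transformation law of Theorem \ref{main} is that of the unary theta series of weight $\frac32$ in $\bar Z$.

\item Take $n_2=0$ in Subsection \ref{indef}, so that $\tau$ lies in the Siegel upper half-space. Write $\Phi=\sum_k\Phi_k$, where $\Phi_k$ has degree $q-k$ on $\D_V$ and type $(0,k)$ in $\tau$. By \eqref{km}, the form $\Phi_0$ is the Kudla-Millson form of genus $n$. Every $\Phi_k$ has weight exactly $\frac{m_1+m_2}2$, and
\begin{align}
d\Phi_0=0,\qquad\bar\partial_\tau\Phi_k+d\Phi_{k+1}=0\quad\text{for all }k\ge0,
\end{align}
where $d$ is the differential on $\D_V$. The case $k=0$ is the holomorphy in cohomology proved in \cite{km90}. Thus a single Mathai-Quillen form contains $\varphi_{KM}$ and its transgressions of all orders. By Subsection \ref{restriction}, the same holds for the pairs $(\Un(m_1,m_2),\Un(n,n))$ and $(\Sp(m_1,m_2),\Or^*(4n))$.

\item Complex sections also describe the forms with coefficients of Funke and Millson \cite{fm}. In the previous example take $\tau=i1_n$, so that $Z=iY$. Viewed as a polynomial of degree $\ell$ in $u\in\C^N$, their form at the basepoint is $\varphi_\ell=(\sum_\alpha Y(u,u_\alpha)t_\alpha)^\ell\varphi_{KM}$. This equals $(-b(u))^\ell\varphi_{KM}$, because $\varphi_{KM}$ does not involve the $t_\mu$. By \eqref{ab} we have $e^{-b(u)}=e^{Y(u,v)-Y(u,u)/8\pi}e^{a(u)}$. After removing the factor $e^{-\pi Y(v,v)}$, the operator $e^{a(u)}$ is translation by $-u/4\pi$. Hence
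\begin{align}
\sum_{\ell\ge0}\frac{\varphi_\ell(v)}{\ell!}=2^{-\frac q2}e^{-\pi Y(v,v)+Y(u,v)-Y(u,u)/8\pi}\,s_{v-u/4\pi}^*U_{MQ}.
\end{align}

\item Fix $Z$ and a real plane $z$, and let $\zeta$ vary. Then $A=B=0$, and
\begin{align}
\sum_{v\in\Z^N}\Phi(v)\equiv\sum_{v\in\Z^N}e^{\pi iZ(v,v)+2\pi i\zeta^\tp v-2\pi|\pr(v+\xi)|^2}\ \eta_{p+1}\wedge\dots\wedge\eta_N.
\end{align}
This sum has the quasi-periodicity of Riemann's theta function. It is a Dolbeault cocycle of degree $q$ for the theta bundle on the torus $\C^N/(Z\Z^N+\Z^N)$, whose cohomology is studied in \cite{zha}. So this cocycle and the Kudla-Millson theta series are restrictions of the same form on $\Dh$.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{and} G. W. Anderson, \emph{Theta functions and holomorphic differential forms on compact quotients of bounded symmetric domains}, Duke Math. J. 50 (1983).
\bibitem{bcg} N. Bergeron, P. Charollois and L. Garc\'ia, \emph{Transgressions of the Euler class and Eisenstein cohomology of $\GL_N(\Z)$}, Jpn. J. Math. 15 (2020).
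\bibitem{bmr} N. Bergeron, J. Millson and J. Ralston, \emph{The relative Lie algebra cohomology of the Weil representation of $\SO(n,1)$}, arXiv:1411.4063.
\bibitem{bgv} N. Berline, E. Getzler and M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.
\bibitem{bw} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, second edition, Amer. Math. Soc., 2000.
\bibitem{bra} R. Branchereau, \emph{The Kudla-Millson form via the Mathai-Quillen formalism}, arXiv:2211.10341.
\bibitem{fm} J. Funke and J. Millson, \emph{Cycles with local coefficients for orthogonal groups and vector-valued Siegel modular forms}, Amer. J. Math. 128 (2006).
\bibitem{gar} L. Garc\'ia, \emph{Superconnections, theta series, and period domains}, Adv. Math. 329 (2018).
\bibitem{ggi} L. Garc\'ia, F. Greer and A. Iribar L\'opez, \emph{Symplectic Noether-Lefschetz modularity}, arXiv:2611.37860.
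\bibitem{howe} R. Howe, \emph{Remarks on classical invariant theory}, Trans. Amer. Math. Soc. 313 (1989).
\bibitem{kos} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel-Weil theorem}, Ann. of Math. 74 (1961).
\bibitem{km86} S. Kudla and J. Millson, \emph{The theta correspondence and harmonic forms I}, Math. Ann. 274 (1986).
\bibitem{km90} S. Kudla and J. Millson, \emph{Intersection numbers of cycles on locally symmetric spaces and Fourier coefficients of holomorphic modular forms in several complex variables}, Publ. Math. IH\'ES 71 (1990).
\bibitem{mq} V. Mathai and D. Quillen, \emph{Superconnections, Thom classes, and equivariant differential forms}, Topology 25 (1986).
\bibitem{msy} A. Mihatsch, S. Sankaran and T. Yang, \emph{Gaussian test functions and Jacquet-Rallis transfer}, arXiv:2508.12598.
\bibitem{shi} Y. Shi, \emph{Theta series and generalized special cycles on Hermitian locally symmetric manifolds}, arXiv:1812.01150.
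\bibitem{weil} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. 111 (1964).
\bibitem{zha} I. Zharkov, \emph{Theta-functions for indefinite polarizations}, arXiv:math/0011112.
\end{thebibliography}

\end{document}
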